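\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sfL}{\mathsf L}
\newcommand{\sfT}{\mathsf T}
\newcommand{\sa}{\mathsf a}
\newcommand{\scc}{\mathsf c}
\newcommand{\sm}{\mathsf m}
\newcommand{\be}{\mathbf e}
\newcommand{\gv}{\nabla_v}
\newcommand{\gx}{\nabla_x}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wa}[1]{\lfloor #1\rceil}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{\# #1.}}
\DeclareMathOperator{\dive}{div}
\let\eps\varepsilon

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
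\newtheorem{cor}[thm]{Corollary}

\title[The tail profile of a non-explicit kinetic steady state]{The exact tail profile of the non-explicit steady state in non-factorized kinetic Fokker-Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the kinetic Fokker-Planck equation with a potential of order $|x|^\alpha$ and a local equilibrium of order $\exp(-|v|^\beta/\beta)$. For all $\alpha>1$, $\beta>0$ and in every dimension, we prove that the steady state satisfies $-\log G\sim S$ pointwise at infinity, and we identify the profile $S$ together with its constants. This gives the optimal weight in a theorem of Bouin and Ziviani, and convergence in the corresponding weighted $\sfL^\infty$ spaces. It also decides, on the logarithmic scale, their prediction $G\approx\exp(-\delta E^{\beta/2})$. Apart from the Gaussian case, the prediction holds exactly when $d=1$ and $\beta<3-2/\alpha$, with an explicit $\delta$. For the same exponents in higher dimension, the tail depends on the angular momentum.
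\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the steady state of the kinetic Fokker-Planck equation
\begin{equation}\label{eq:main}
\partial_tf=\cL f:=-\sfT f+\gv\cdot\Big(\M\,\gv\frac f\M\Big),\qquad \sfT=v\cdot\gx-\nabla V\cdot\gv ,
\end{equation}
in the variables $z=(x,v)\in\R^d\times\R^d$. With $\wa\cdot=\sqrt{1+|\cdot|^2}$, the potential and the local equilibrium are
\[
V(x)=\frac{\wa x^\alpha}\alpha,\qquad \M(v)=c_\beta^{-1}e^{-\Psi(v)},\qquad \Psi(v)=\frac{\wa v^\beta}\beta,\qquad\alpha>1,\quad\beta>0 .
\]
We write $E=\frac12|v|^2+V(x)$ for the energy and $b=\nabla\Psi=\wa v^{\beta-2}v$ for the friction. The dual operator is $\cL^*=\sfT+\Delta_v-b\cdot\gv$, and $\|f\|_{\sfL^1(m)}=\int|f|m$. For $\beta=2$ the steady state is a multiple of $e^{-E}$. For other values no formula is known, and the reference result is the following one, which extends the work of Cao \cite{C21} on $\beta\ge2$.

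\begin{thm}[Bouin and Ziviani {\cite[Theorem 1.1]{BZ}}]\label{thm:BZ}
Let $\vartheta=\min(1,\frac\beta2)$. Equation \eqref{eq:main} has a unique positive steady state $G$ of mass one. For $\delta>0$ small enough, $G\in\sfL^1(e^{\delta E^\vartheta})$, and there is $\lambda>0$ such that $g(t)=f(t)-(\int f_0)G$ satisfies
$\|g(t)\|_{\sfL^1}\lesssim e^{-\lambda t^\vartheta}\|g(0)\|_{\sfL^1(e^{\delta E^\vartheta})}$.
\end{thm}

The authors of \cite{BZ} ask for the shape of $G$. For $\beta<2$ they suggest $G\approx\exp(-\delta E^{\beta/2})$, and they support this with simulations in dimension one. We answer the question in the whole range of Theorem~\ref{thm:BZ}, by computing an equivalent of $\log G$.

The answer depends on the position of $\beta$ with respect to $\beta_c=3-\frac2\alpha\in(1,3)$. At this value, force and friction have the same size at high energy. There are four regimes, each with its own exponent $q$:
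\[
\begin{array}{lll}
\text{(U) underdamped}&\beta<\beta_c,&q=\frac{\alpha\beta}2,\\[3pt]
\text{(C) critical}&\beta=\beta_c,&q=\frac{\alpha\beta}2=\frac\beta{3-\beta},\\[3pt]
\text{(O1) overdamped}&\beta_c<\beta\le\frac32,&q=\frac\beta{3-\beta},\\[3pt]
\text{(O2) overdamped}&\beta>\max(\beta_c,\frac32),&q=1+\frac{(\alpha-1)(2\beta-3)}{\beta-1}.
\end{array}
\]
Throughout the paper,
\[
N=1+|x|^q+|v|^\beta,\qquad p=\tfrac\beta2,\qquad\kappa=\tfrac{2\alpha}{\alpha+2},\qquad F_0(x)=|x|^{\alpha-2}x,\qquad b_0(v)=|v|^{\beta-2}v .
\]

We now define the profile $S$. In regime (U) it involves the normalised angular momentum
\[
\ell=\frac{|x\wedge v|}{(\kappa E)^{1/\kappa}}\in[0,1].
\]
On the shell $\Sigma=\{\frac12|v|^2+\frac1\alpha|x|^\alpha=1\}$ we use the same letter for $\kappa^{-1/\kappa}|x\wedge v|$. The solutions of $\ddot x=-F_0(x)$ on $\Sigma$ are radial for $\ell=0$ and circular for $\ell=1$. Along them, a rotation invariant function $h$ is periodic in time, and its average $\av h_\ell$ depends only on $\ell$. We set
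\[
\sm(\ell)=\av{|v|^\beta}_\ell,\qquad \sa(\ell)=\kappa^{-2/\kappa}\av{|x|^2}_\ell-\frac{\ell^2}\kappa,\qquad \scc(\ell)=\ell\,\Big\langle|v|^{\beta-2}\Big(1-\frac{|v|^2}\kappa\Big)\Big\rangle_\ell .
\]
For $d\ge2$, a \emph{subsolution} is a locally Lipschitz function $\varphi$ on $(0,1)$ such that
\begin{equation}\label{eq:HJ}
\overline\cH(\ell,\varphi,\varphi'):=\kappa p^2\varphi^2-p\,\sm\,\varphi+\sa\,\varphi'^2-\scc\,\varphi'\le0\quad\text{a.e.},
\end{equation}
and $\psi$ denotes the largest subsolution. For $d=1$ we have $\ell\equiv0$, and we set $\psi(0)=\sm(0)/(\kappa p)$. The profile is
\begin{align}
S&=E^{\beta/2}\,\psi(\ell)&&\text{in (U)},\label{eq:SU}\\
S&=\inf\ \frac14\int_0^\tau\big|\ddot y+\iota F_0(y)+b_0(\dot y)\big|^2\dd t&&\text{in (C) with $\iota=1$, in (O1) with $\iota=0$},\label{eq:SC}\\
S&=c_*|x|^q+\frac{|v|^\beta}\beta&&\text{in (O2)}.\label{eq:SO}
\end{align}
The infimum is over $\tau>0$ and paths $y\in H^2(0,\tau)$ with $(y,\dot y)(0)=0$ and $(y,\dot y)(\tau)=z$. With $\mathrm B$ the Beta function, the constant $c_*$ is defined in (O1) and (O2) by
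\begin{equation}\label{eq:cstar}
q\,c_*=\begin{cases}
\frac14\Big[\frac2{3-2\beta}\,\mathrm B\Big(\frac{3-\beta}{3-2\beta},\frac12\Big)\Big]^{1-q}&\text{if }\beta<\frac32,\\[6pt]
\inf\limits_{t>0}\frac{(1+t^{\beta-1})^2}{4t}=(\beta-1)^2(2\beta-3)^{\frac{3-2\beta}{\beta-1}}&\text{if }\beta\ge\frac32 .
\end{cases}
\end{equation}
In particular $c_*=\frac14$ for $\beta=\frac32$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $d\ge1$, $\alpha>1$ and $\beta>0$. In regime \textup{(U)} with $d\ge2$, the largest subsolution exists and extends continuously to $[0,1]$. In all regimes, $S\asymp N$ at infinity and
\[
\lim_{|(x,v)|\to\infty}\frac{-\log G(x,v)}{S(x,v)}=1 .
\]
\end{thm}

The second result gives explicit values of the profile.

\begin{thm}\label{thm:values}
\begin{enumerate}
\item In regime \textup{(U)}, the minimum of $\psi$ is
\[
\delta_*=\frac{2^{\beta/2}\,\mathrm B\big(\frac1\alpha,\frac{\beta+1}2\big)}{\beta\,\mathrm B\big(\frac1\alpha,\frac32\big)}\ \text{ if $d=1$ or $\beta\le2$},\qquad
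\delta_*=\frac2\beta\,\kappa^{\frac\beta2-1}\ \text{ if $d\ge2$ and $\beta\ge2$}.
\]
For $d\ge2$, it is attained only at $\ell=0$ if $\beta<2$, and only at $\ell=1$ if $\beta>2$.
\item If $\alpha=2$ and $\beta<2$, then in every dimension
\[
S=\frac2{\pi\beta}\int_0^\pi\Big(E+\sqrt{E^2-|x\wedge v|^2}\,\cos t\Big)^{\beta/2}\dd t .
\]
\item In regimes \textup{(O1)} and \textup{(O2)}, $\min_vS(x,v)=S(x,0)=c_*|x|^q$.
\end{enumerate}
\end{thm}

Both parts of Theorem~\ref{thm:BZ} can then be strengthened, and the prediction of \cite{BZ} can be decided.

\begin{cor}\label{cor}
\begin{enumerate}
\item $G$ belongs to $\sfL^1(e^{\theta S})$ for $\theta<1$, and not for $\theta>1$. In regime \textup{(U)}, it belongs to $\sfL^1(e^{\delta E^{\beta/2}})$ for $\delta<\delta_*$, and not for $\delta>\delta_*$.
\item For $0<\theta<\theta'<1$ there is $\lambda>0$ such that, for $t\ge1$ and with $g$ as in Theorem~\ref{thm:BZ},
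\[
\big\|e^{\theta S}g(t)\big\|_{\sfL^\infty}\lesssim e^{-\lambda t^\vartheta}\|g(0)\|_{\sfL^1(e^{\theta'S})}.
\]
\item The density $\rho_G=\int G\dd v$ satisfies $-\log\rho_G\sim\delta_*V^{\beta/2}$ in regime \textup{(U)} if $d=1$ or $\beta\le2$. It satisfies $-\log\rho_G\sim c_*|x|^q$ in regimes \textup{(O1)} and \textup{(O2)}.
\item There is $\delta>0$ with $-\log G\sim\delta E^{\beta/2}$ if and only if either $\beta=2$, or $d=1$ and $\beta<\beta_c$.
\end{enumerate}
\end{cor}

Each regime corresponds to a way of reaching a remote point. In (U) the particle gains energy over many oscillations. All orbits of a given energy receive the same average amount of noise, by the virial theorem. They do not lose the same amount to friction: radial orbits lose the least when $\beta<2$, and circular ones when $\beta>2$. This is why $G$ depends on the angular momentum at leading order. In (O1) the particle travels by a single excursion of its velocity, during which the force is negligible. In (O2) it climbs the potential at an optimal speed and acquires its final velocity at the end.

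The statements are logarithmic, and we do not compute prefactors. We do not change the time exponent $\vartheta$, and we treat neither $\alpha\le1$ nor the polynomial equilibria of \cite[Theorem 1.2]{BZ}. For $\alpha=\frac32$ and $\beta=\frac12$ we find $\delta_*\approx4.0$, whereas the value fitted on a finite grid in \cite{BZ} is $1.15$. We have not investigated this discrepancy.

Besides \cite{BZ}, the closest works we know are the following. For a run and tumble equation, Bouin, Evans and Ziviani \cite{BEZ} bound the stationary density above and below by stretched exponentials with different constants. Dechant, Shafier, Kessler and Barkai \cite{DSKB} use formal energy averaging for a harmonic trap in dimension one, with a friction decaying like $1/v$. The variational problem behind $c_*$ for $\beta<\frac32$ is of the kind that governs large areas under Langevin processes \cite{NT,BBLZ}.

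Formula \eqref{eq:SC} is a quasi-potential in the sense of Freidlin and Wentzell \cite{FW}, and \eqref{eq:HJ} comes from their averaging principle. Here the small parameter is produced by the distance to the origin, the noise is degenerate, and the limiting coefficients are singular, so we argue directly. We borrow the logarithmic transformation \cite{Fl}, half-relaxed limits \cite{BP}, perturbed test functions \cite{Ev}, and the smoothing of subsolutions of convex Hamiltonians \cite{CIPP}. Correctors for fast oscillations appear in the Lyapunov functions of \cite{Ha}, and cross terms in $x\cdot v$ in those of \cite{C21,BZ}.

Section~\ref{sec:lyap} constructs Lyapunov functions growing almost like $e^S$, which bound $G$ from above. Section~\ref{sec:lower} gives the matching lower bounds, and Section~\ref{sec:proofs} contains the proofs of the results above. A local boundedness estimate is recalled in Appendix~\ref{app}.

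\section{Lyapunov functions with optimal growth}\label{sec:lyap}

\subsection{Preliminaries}
The symbols $o$ and $O$ are uniform as $|z|\to\infty$. We fix a smooth cutoff $\zeta$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The steady state is smooth by H\"ormander's theorem, and everywhere positive by the Harnack inequality \cite[Proposition 3.1]{BZ}. We put $u=-\log G$. With $\cH[W]=\sfT W+|\gv W|^2-b\cdot\gv W$, we have
\begin{equation}\label{eq:log}
\cQ[W]:=e^{-W}\cL^*e^W=\cH[W]+\Delta_vW,\qquad e^{W}\cL e^{-W}=\cH[W]-\Delta_vW+\dive b .
\end{equation}
The map $\cQ$ is convex and $\cQ[0]=0$. We call a smooth function $W$ \emph{admissible} if $\cQ[W]\le-N^{-k}$ outside a compact set, for some $k\ge0$.

\begin{lemma}\label{lem:upper}
If $W$ is admissible, then $u(z)\ge\inf_{B(z,1)}W-C\log N(z)-C$.
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:upper}}]
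Since $\cL^*E\le d$, the operator $\cL^*$ generates a non-explosive diffusion. Let $P_t$ be its semigroup and $h=N^{-k}e^W$. We have $\cL^*e^W\le C-h$, so Dynkin's formula and Fatou's lemma give $\int_0^tP_sh\dd s\le e^W+Ct$. Hence
\[
\frac1t\int_0^tP_s(\min(h,n))\dd s\le\min(e^W/t,n)+C .
\]
Integrating against the invariant density $G$, and letting $t$ and then $n$ tend to infinity, we get $\int hG\le C$. Lemma~\ref{lem:local} concludes.
\end{proof}

We call a function \emph{homogeneous} if it is multiplied by $R$ under the dilation $D_R(x,v)=(R^{1/q}x,R^{1/\beta}v)$. A continuous homogeneous function is $O(N)$, and its oscillation on unit balls is $o(N)$. The same holds for $E^p\varphi(\ell)$ in regime (U), if $\varphi$ is continuous on $[0,1]$.

\subsection{The underdamped regime}
In this subsection $\beta<\beta_c$, so that $N\asymp E^p$. We write $\sfT_0=v\cdot\gx-F_0\cdot\gv$. Near $\Sigma$, and where $\ell>0$, we set
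\[
\mathsf D=\kappa^{-1/\kappa}\gv|x\wedge v|-\frac\ell\kappa v,\qquad\text{so that}\qquad v\cdot\mathsf D=\ell\Big(1-\frac{|v|^2}\kappa\Big),\quad x\cdot\mathsf D=-\frac\ell\kappa\,x\cdot v .
\]

\begin{lemma}\label{lem:orbits}
\begin{enumerate}
\item Let $h$ be continuous and rotation invariant on $\Sigma$. Then $\av h_\ell$ is continuous in $\ell$. If $\av h_\ell<0$ for all $\ell$ in a compact set $I$, there is $\chi\in C^\infty(\R^{2d})$ with $h+\sfT_0\chi<0$ on $\Sigma\cap\{\ell\in I\}$.
\item We have $\av{|v|^2}_\ell=\kappa$ and $\min\sm=\kappa p\,\delta_*$, where $\delta_*$ is given by the formulas of Theorem~\ref{thm:values}. For $d\ge2$, this minimum is attained only at $0$ if $\beta<2$, and only at $1$ if $\beta>2$.
\item For $d\ge2$, the functions $\sa=\av{|\mathsf D|^2}_\ell$ and $\scc=\av{b_0\cdot\mathsf D}_\ell$ are continuous on $(0,1)$. Moreover $\sa>0$ there, and $\scc^2/\sa\to0$ at both endpoints.
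\end{enumerate}
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:orbits}}]
\step{Proof of (1)} The field $(v,-F_0)$ has unique trajectories on $\Sigma$. Indeed, it is smooth for $x\ne0$, and the point $x=0$ is only crossed radially with speed $\sqrt2$. Call a probability measure $\mu$ on $\Sigma$ \emph{closed} if $\int\sfT_0\chi\dd\mu=0$ for every smooth $\chi$. By the superposition principle \cite[Theorem 8.2.1]{AGS}, a probability solution of the continuity equation with a bounded field is the family of time marginals of a measure on trajectories. A closed measure is therefore invariant under the flow, and
\begin{equation}\label{eq:closed}
\int h\dd\mu=\int\av h_{\ell(z)}\dd\mu(z).
\end{equation}
Each level set of $\ell$ carries a closed measure, and weak limits of closed measures are closed. This gives the continuity.

If no $\chi$ exists, the Hahn-Banach theorem separates the affine space $\{h+\sfT_0\chi\}$ from the open cone of negative functions in $C(\Sigma\cap\{\ell\in I\})$. It produces a closed measure on this set with $\int h\dd\mu\ge0$, which contradicts \eqref{eq:closed}.

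\step{Proof of (2)} Let $Y=|x|^\alpha/\alpha$, so that $|v|^2=2(1-Y)$ on $\Sigma$. For an integer $k\ge0$, averaging $\sfT_0(Y^kx\cdot v)$ gives
\[
(2+\alpha+2\alpha k)\av{Y^{k+1}}_\ell=(2+2\alpha k)\av{Y^k}_\ell-\alpha k\,|x\wedge v|^2\av{Y^k|x|^{-2}}_\ell .
\]
The case $k=0$ yields $\av{|v|^2}_\ell=\kappa$. By induction, $\av{Y^k}_\ell<\av{Y^k}_0$ for $\ell>0$ and $k\ge2$. If $p<1$, then $(1-Y)^p=1-\sum_{k\ge1}c_kY^k$ with all $c_k>0$, so $\sm(\ell)>\sm(0)$ for $\ell>0$. If $p>1$, Jensen's inequality gives $\sm\ge\kappa^p$, with equality only on circular orbits. Finally, on a radial orbit $Y$ has the Beta law with parameters $(\frac1\alpha,\frac12)$, which gives the value of $\sm(0)/(\kappa p)$.

\step{Proof of (3)} The two identities follow from $|\gv|x\wedge v||=|x|$ and $\av{|v|^2}_\ell=\kappa$, and the continuity follows from (1). We have $\sa>0$ because $x\cdot\mathsf D\not\equiv0$ when $0<\ell<1$. Since $\av{v\cdot\mathsf D}_\ell=0$,
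\[
|\scc|=\big|\big\langle(|v|^{\beta-2}-\kappa^{p-1})\,v\cdot\mathsf D\big\rangle_\ell\big|=o(\sqrt\sa)\qquad\text{as }\ell\to1,
\]
because $|v|^2\to\kappa$ uniformly.

As $\ell\to0$, $\sa$ has a positive limit, and $\scc=O(\ell)$ if $\beta\ge2$. If $\beta<2$, we use $\ell\lesssim|v|$ to get $|\scc|\lesssim\ell^p\av{|v|^{p-1}}_\ell$. For small $t$, the set $\{|v|\le t\}$ is visited at most once per radial period. There $r=|x|$ satisfies $|\dot r|\le t$ and $\ddot r\le|v|^2/r-r^{\alpha-1}\le-c$. The period being bounded below for small $\ell$, the fraction of time spent in this set is $O(t)$. Thus $\av{|v|^{p-1}}_\ell$ stays bounded and $\scc\to0$.
\end{proof}

The point $\hat z=(\hat x,\hat v)=(E^{-1/\alpha}x,E^{-1/2}v)$ approaches $\Sigma$ as $E\to\infty$. We put $s=\beta-\frac32+\frac1\alpha$. The assumption $\beta<\beta_c$ means exactly that $s<p$.

\begin{lemma}\label{lem:expand}
Let $\varphi\in C^\infty[0,1]$ be constant near $0$, let $\chi$ be smooth, and let $\Theta=E^p\varphi(\ell)+E^s\chi(\hat z)$. Set $P=p\varphi v+\varphi'\mathsf D$ and $h_\varphi=|P|^2-b_0\cdot P$. Then $\av{h_\varphi}_\ell=\overline\cH(\ell,\varphi,\varphi')$, and
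\[
\cH[\Theta]=E^{\beta-1}\big((h_\varphi+\sfT_0\chi)(\hat z)+o(1)\big),\qquad\Delta_v\Theta=o(E^{\beta-1}).
\]
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:expand}}]
The average follows from Lemma~\ref{lem:orbits} and $\av{v\cdot\mathsf D}_\ell=0$. The function $E^p\varphi(\ell)$ is annihilated by $\sfT$. Its velocity gradient is $E^{p-1/2}P(\hat z)$ and its Laplacian is $O(E^{p-1})$. Since $v\cdot P=O(|v|^2)$, the function $b_0\cdot P$ is continuous, and $b\cdot\gv(E^p\varphi)=E^{\beta-1}((b_0\cdot P)(\hat z)+o(1))$.

The corrector $X=E^s\chi(\hat z)$ satisfies
\begin{equation}\label{eq:corr}
\begin{gathered}
\sfT X=E^{\beta-1}(\sfT_0\chi(\hat z)+o(1)),\qquad\gv X=O(E^{s-\frac12})=o(E^{p-\frac12}),\\
\Delta_vX=O(E^{s-1}),\qquad b\cdot\gv X=o(E^{\beta-1}).
\end{gathered}
\end{equation}
For the last estimate, use $|b|\lesssim E^{p-1/2}$ if $\beta\ge1$. If $\beta<1$, use $|b|\le1$ and $s-\frac12<\beta-1$, which holds because $\alpha>1$.
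\end{proof}

\begin{prop}\label{prop:U}
Let $d\ge2$, let $\varphi$ be a subsolution and let $\eps>0$. For $\ell_0$ close enough to $0$ and $\ell_1$ close enough to $1$, let $\bar\varphi$ be equal to $\varphi$ on $[\ell_0,\ell_1]$ and continued by constants. Then there is an admissible $W$ with $|W-E^p\bar\varphi(\ell)|\le\eps N+C$. In any dimension, the same conclusion holds with $\bar\varphi\equiv\delta_*$.
\end{prop}

\begin{proof}[{\bf Proof of Proposition \ref{prop:U}}]
Minimising \eqref{eq:HJ} in $\varphi'$ gives
\begin{equation}\label{eq:obstacle}
\kappa p^2\varphi^2-p\,\sm\,\varphi\le\frac{\scc^2}{4\sa}\qquad\text{on }(0,1).
\end{equation}
By Lemma~\ref{lem:orbits}, $\varphi$ is bounded. Moreover, for any $\eta>0$, we have $\overline\cH(\ell,\bar\varphi,\bar\varphi')\le\eta$ a.e. once $\ell_0$ and $1-\ell_1$ are small enough. The function $\overline\cH$ is convex in its last two arguments, with coefficients continuous on $(0,1)$. A fine enough mollification $\varphi_1$ of $\bar\varphi$ is thus uniformly close to it, is constant near the endpoints, and satisfies $\overline\cH\le2\eta$.

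The constant $\delta_*/2$ satisfies $\overline\cH\le-c<0$. Fix a small $\eps'>0$ and take $\eta<c\eps'/2$. Then $\varphi_2=(1-\eps')\varphi_1+\eps'\delta_*/2$ satisfies $\overline\cH<0$ on $[0,1]$. When $\bar\varphi\equiv\delta_*$, take for $\varphi_2$ a slightly smaller constant. Lemma~\ref{lem:orbits} provides $\chi$ with $h_{\varphi_2}+\sfT_0\chi<0$ on $\Sigma$. By Lemma~\ref{lem:expand}, $W=E^p\varphi_2(\ell)+E^s\chi(\hat z)$ satisfies $\cQ[W]\le-cE^{\beta-1}$ at infinity.
\end{proof}

\subsection{The action and the critical regime}
From now on in this section $\beta\ge\beta_c$, so $\beta>1$. We set
\[
\Lambda(z)=1+|x|^{2(\alpha-2)_+}+|v|^{2(\beta-2)_+}.
\]

\begin{lemma}\label{lem:action}
The function \eqref{eq:SC} is continuous and homogeneous. In regime \textup{(O1)},
\[
S(x,v)\ge S(x,0)=c_*|x|^q,\qquad S(x,v)\ge\frac{|v|^\beta}\beta .
\]
If $\beta=\frac32$, then $S\ge\frac{|x|}4+\frac{|v|^\beta}{2\beta}$ in this regime. If $\beta<\frac32$, then for $x\neq0$
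\begin{equation}\label{eq:Sup}
S(x,v)\le c_*|x|^q+\frac{|v|^\beta}\beta+C|x|^{q-1}|v|^{3-\beta}.
\end{equation}
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:action}}]
\step{Step 1: Continuity} Homogeneity follows from the change $y\mapsto R^{1/q}y(R^{1-2/\beta}\,\cdot)$, and cubic paths show that $S$ is locally bounded. A path may be preceded by a rest at the origin, so we can assume $\tau\ge1$. Consider paths with bounded action and bounded endpoint $z$. By the Cauchy-Schwarz inequality, they stay in a fixed ball on $[\tau-\tau_0,\tau]$, for a uniform $\tau_0>0$. Adding a cubic polynomial on this interval moves the endpoint to $z'$. As $F_0$ and $b_0$ are continuous, the change in the action tends to $0$ with $|z-z'|$, uniformly over these paths.

\step{Step 2: Regime (O1)} Let $w=|\dot y|$. Expanding the square, the action of a path ending at $(x,v)$ is
\begin{equation}\label{eq:square}
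\frac{|v|^\beta}{2\beta}+\frac14\int_0^\tau\big(|\ddot y|^2+w^{2\beta-2}\big)\dd t,\qquad\text{where}\quad|\ddot y|\ge|\dot w|,\quad\int_0^\tau w\dd t\ge|x| .
\end{equation}
The inequality $\dot w^2+w^{2\beta-2}\ge2\dot w\,w^{\beta-1}$ gives $S\ge|v|^\beta/\beta$. For $\beta=\frac32$, \eqref{eq:square} gives the stated lower bound, and paths with a small constant speed give $S(x,0)=|x|/4$.

Let now $\sigma=3-2\beta>0$, $M=\max w$ and $k(w)=(w^{2\beta-2}-M^{-\sigma}w)^{1/2}\le w^{\beta-1}$. The speed goes from $0$ to $M$ and then to $|v|$. Hence \eqref{eq:square} is at least
\[
\frac{|v|^\beta}{2\beta}+\frac{|x|}{4M^\sigma}+\frac12\int_0^\tau|\dot w|k(w)\dd t\ \ge\ \frac{|x|}{4M^\sigma}+\int_0^Mk=\frac{|x|}{4M^\sigma}+AM^\beta,\qquad A=\frac1\sigma\mathrm B\Big(\frac\beta\sigma,\frac32\Big).
\]
The right-hand side is minimal when $|x|=X_0M^{3-\beta}$, where $X_0=\frac{4\beta A}\sigma=\frac2\sigma\mathrm B(\frac{3-\beta}\sigma,\frac12)$. Its minimum is $c_*|x|^q$. The rectilinear path with $|\dot w|=k(w)$, going from $0$ to $M$ and back, takes a finite time and has length $X_0M^{3-\beta}$. It achieves equality.

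To prove \eqref{eq:Sup}, reach $(x-x',0)$ optimally, with $x'=|v|^{2-\beta}v/(3-\beta)$. Then accelerate from rest to $v$ along $\ddot y=b_0(\dot y)$. This second part has displacement $x'$ and action $|v|^\beta/\beta$. We conclude by the concavity of $r\mapsto r^q$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $S$ be given by \eqref{eq:SC}, and let $\widetilde S$ be its convolution with the standard Gaussian density of $\R^{2d}$. Then $\widetilde S=S+o(N)$ and, for $0<\theta<1$,
\[
\cQ[\theta\widetilde S]\le C_\theta\big(\Lambda+(1-\iota)|\nabla V|^2\big).
\]
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:smooth}}]
The first claim follows from homogeneity and continuity. Let $\dot\xi=\eta$ and $\dot\eta=\eta-\xi$, with $(\xi_0,\eta_0)$ a standard Gaussian vector. The covariance of $(\xi_t,\eta_t)$ has derivative $\mathrm{diag}(0,2\,\mathrm{Id})$ at $t=0$. Fix $a\in\R^d$ and consider the path $y(t)=x+tv+\frac12t^2a+\xi_t$. By concatenation, the increment of $S$ along $(y,\dot y)$ is at most the action of $y$. Taking expectations and differentiating at $t=0$, we obtain
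\[
v\cdot\gx\widetilde S+a\cdot\gv\widetilde S+\Delta_v\widetilde S\le\tfrac14\,\mathbb E\,|a+\nabla V(x)+b(v)+\varrho|^2,
\]
where $\varrho=\eta_0-\xi_0+\iota F_0(x+\xi_0)-\nabla V(x)+b_0(v+\eta_0)-b(v)$. Since $\alpha,\beta>1$, we have $\mathbb E|\varrho|^2\lesssim\Lambda+(1-\iota)|\nabla V|^2$. The choice $a=-\nabla V-b+2\theta\gv\widetilde S$ and Young's inequality give
\[
\cL^*\widetilde S+2\theta|\gv\widetilde S|^2\le\theta|\gv\widetilde S|^2+C_\theta\,\mathbb E|\varrho|^2 .
\]
It remains to note that $\cQ[\theta\widetilde S]=\theta(\cL^*\widetilde S+\theta|\gv\widetilde S|^2)$.
\end{proof}

\begin{prop}\label{prop:C}
In regime \textup{(C)}, there is an admissible $W_0\asymp N$. For every $\eps>0$, there is an admissible $W$ with $|W-S|\le\eps N+C$.
\end{prop}

\begin{proof}[{\bf Proof of Proposition \ref{prop:C}}]
Let $U=E^p+\eps_0E^{p-1/\kappa}x\cdot v$. Since $\beta=\beta_c$,
\[
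E^{1-\beta}\cL^*U=-p|\hat v|^\beta+\eps_0\Big(|\hat v|^2-|\hat x|^\alpha-\hat x\cdot b_0(\hat v)-\big(p-\tfrac1\kappa\big)|\hat v|^\beta\,\hat x\cdot\hat v\Big)+o(1).
\]
The bracket is continuous on $\Sigma$ and negative where $\hat v=0$. For small $\eps_0$ we thus have $U\asymp N$, and $\cL^*U\le-cE^{\beta-1}$ at infinity. As $|\gv U|^2\lesssim E^{\beta-1}$, a small multiple $W_0$ of $U$ satisfies $\cQ[W_0]\le-cE^{\beta-1}$ at infinity. Now $\Lambda=o(E^{\beta-1})$. By convexity and Lemma~\ref{lem:smooth}, $W=(1-2\eps)\widetilde S+\eps W_0$ is admissible, and $|W-S|\le C\eps N+C_\eps$.
\end{proof}

\subsection{The overdamped regimes}
Let $\nu=\wa x^{\frac{\alpha-1}{\beta-1}}$ and $\be=x/\wa x$, so that $\nabla V=\nu^{\beta-1}\be$. The quantity $\nu$ is the speed at which friction balances the force. The assumption $\beta>\beta_c$ gives, as $|x|\to\infty$,
\begin{equation}\label{eq:nu}
\nu^{3-\beta}=o(\wa x),\qquad\nu^\beta=o(\wa x^q).
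\end{equation}
If $\beta\ge\frac32$, we also have $\wa x^{q-1}=\nu^{2\beta-3}$.

\begin{prop}\label{prop:O}
In regimes \textup{(O1)} and \textup{(O2)}, for every $\eps>0$ there is an admissible $W$ with $|W-S|\le\eps N+C$.
\end{prop}

\begin{proof}[{\bf Proof of Proposition \ref{prop:O}}]
It is enough to obtain an error $C\eps N+C_\eps$, for $\eps<\frac18$. We glue a function $W_1$ designed for $|v|\gg\nu$ to a function $W_2$ designed for slower velocities. All inequalities are understood outside a compact set.

\step{Step 1: Fast velocities} Let
\[
W_1=(1-2\eps)\widetilde S+\tfrac\eps2\Psi\quad\text{in (O1)},\qquad W_1=(1-2\eps)(c_*\wa x^q+\Psi)\quad\text{in (O2)}.
\]
Then $|W_1-S|\le C\eps N$. In (O1), $\Lambda$ is bounded, and convexity with Lemma~\ref{lem:smooth} gives
\[
\cQ[W_1]\le C_\eps\nu^{2\beta-2}+\eps\big(-\tfrac14|b|^2-\tfrac12\nabla V\cdot b+\tfrac12\Delta\Psi\big).
\]
In (O2), $\cQ[W_1]=(1-2\eps)(qc_*\nu^{2\beta-3}\be\cdot v-\nabla V\cdot b+\Delta\Psi-2\eps|b|^2)$. In both cases, for $K$ large enough,
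\begin{equation}\label{eq:W1}
\begin{aligned}
&\cQ[W_1]\le-1&&\text{if }|v|\ge K\nu,\\
&\cQ[W_1]\le C\nu^{2\beta-2}\quad\text{and}\quad W_1=\big((1-2\eps)c_*+o(1)\big)|x|^q&&\text{if }|v|\le K\nu .
\end{aligned}
\end{equation}

\step{Step 2: The case $\beta\ge\frac32$} Let $c'=(1-\eps)c_*$ and
\[
W_2=c'\wa x^q+\tfrac12\Psi+\tfrac12\,\zeta\Big(\frac{|v|}{K\nu}\Big)\nabla V\cdot v .
\]
For $|v|\le K\nu$ we have $\gv W_2=\frac12(\nabla V+b)$. Moreover $\Delta\Psi=o(\nu^{2\beta-2})$, and $v\cdot\nabla^2Vv=O(\nu^{\beta+1}/\wa x)=o(\nu^{2\beta-2})$ by \eqref{eq:nu}. With $\xi=v/\nu$, this gives
\[
\cQ[W_2]=\nu^{2\beta-2}\Big(-\tfrac14|\be+b_0(\xi)|^2+qc'\,\be\cdot\xi+o(1)\Big).
\]
When $|\be|=1$, the sum of the first two terms is negative for every $\xi$. This is clear if $\be\cdot\xi\le0$. Otherwise, by \eqref{eq:cstar},
\[
\frac{|\be+b_0(\xi)|^2}{4\,\be\cdot\xi}=\frac{1+|\xi|^{2\beta-2}}{4\,\be\cdot\xi}+\frac{|\xi|^{\beta-2}}2\ge\frac{(1+|\xi|^{\beta-1})^2}{4|\xi|}\ge qc_*>qc' .
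\]

For $|v|\ge K\nu$ we have $\gv W_2=\frac12b+O(\nu^{\beta-1})$, uniformly in $K$. The Laplacian and the $x$-derivative of the cutoff term are negligible as before. Hence
\[
\cQ[W_2]\le|v|^{2\beta-2}\Big(-\tfrac14+CK^{1-\beta}+qc'K^{3-2\beta}+o(1)\Big).
\]
The bracket is negative for large $K$, also when $\beta=\frac32$, since then $qc'<\frac14$. So $\cQ[W_2]\le-1$.

We take $W=\log(e^{W_1}+e^{W_2})$. Where $|v|\le K\nu$, we have $W_2-W_1\ge\frac\eps2c_*|x|^q$, so \eqref{eq:W1} shows that $\cQ[W]\le-\frac12$. Finally $W_2\le c_*|x|^q+\frac12\Psi+o(N)\le S+o(N)$, by \eqref{eq:SO} or Lemma~\ref{lem:action}. Therefore $|W-S|\le C\eps N$.

\step{Step 3: The case $\beta<\frac32$, construction of $W_2$} Let $\sigma=3-2\beta$, $\varpi=\wa x^{1/(3-\beta)}$ and $w=|v|+\nu$. Then $\nu=o(\varpi)$, $\varpi^\beta=\wa x^q$ and $\varpi^{-\sigma}=\wa x^{q-1}$. We choose successively $\delta$ small, $\eta$ small and $K_1$ large, and we work in the region $|v|\le2\delta\varpi$, with $|x|$ large. For a suitable constant $C_0$,
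\[
\Phi:=\nabla V\cdot v+\Psi+C_0\nu^\beta\asymp w^\beta,\qquad\varrho:=\frac\Phi{\wa x^q}\asymp\Big(\frac w\varpi\Big)^\beta,\qquad\varrho\le1 .
\]
Define $\Gamma$ by
\[
\Gamma(0)=0,\qquad\Gamma'(\varrho)=\Big(1-\frac\eps2\Big)\frac{K_1\varrho^{\sigma/\beta}}{1+K_1\varrho^{\sigma/\beta}} .
\]
Then $0\le\varrho\Gamma''\le\Gamma'$ and, for $K_1$ large, $0\le\varrho\Gamma'-\Gamma\le(1-\frac\eps2)\varrho-\Gamma\le\eta$ on $[0,1]$. We set
\[
W_2=\wa x^q\big(c'+\Gamma(\varrho)\big),\qquad c'=(1-2\eps)c_*-\eta .
\]
Since $\gv\Phi=\nabla V+b$, a direct computation gives
\begin{multline*}
\cQ[W_2]=-\Gamma'(1-\Gamma')|\nabla V+b|^2+\Gamma'(\Delta\Psi+v\cdot\gx\Phi)+\Gamma''\frac{|\nabla V+b|^2}{\wa x^q}\\
+q\wa x^{q-1}(c'+\Gamma-\varrho\Gamma')\,\be\cdot v .
\end{multline*}
Here $\Delta\Psi=O(1)$ and $|v\cdot\gx\Phi|\lesssim w^2\nu^{\beta-1}/\wa x\lesssim w^{2\beta-2}(\nu/\varpi)^{\beta-1}$. The term in $\Gamma''$ is $O(\Gamma'w^{\beta-2})$. Consequently
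\[
\cQ[W_2]\le\Gamma'\Big(-\frac\eps2|\nabla V+b|^2+o(w^{2\beta-2})\Big)+q\wa x^{q-1}(c'+\Gamma-\varrho\Gamma')\,\be\cdot v,
\]
with $c'+\Gamma-\varrho\Gamma'\in[\frac12c_*,c_*]$. The definition of $\Gamma$ also gives, with constants independent of $\delta$ and $K_1$,
\[
c\min(\delta^{-\sigma},K_1)\,\wa x^{q-1}w\le\Gamma'w^{2\beta-2}\le CK_1\wa x^{q-1}w .
\]
If $|v+\nu\be|\le\nu/2$, then $\be\cdot v\le-cw$, and the last term of $\cQ[W_2]$ absorbs the error $o(\Gamma'w^{2\beta-2})$. Otherwise $|\nabla V+b|\ge cw^{\beta-1}$, and the first term dominates when $\delta$ is small and $K_1$ is large. In both cases $\cQ[W_2]\le-c\wa x^{q-1}$.

\step{Step 4: The case $\beta<\frac32$, gluing} For $\delta$ small and $|v|\le2\delta\varpi$, inequality \eqref{eq:Sup} and the properties of $\Gamma$ give
\begin{align*}
W_1&\le(1-2\eps)c_*|x|^q+(1-\eps)|v|^\beta/\beta+o(|x|^q),\\
W_2&\ge\big((1-2\eps)c_*-2\eta\big)|x|^q+(1-\tfrac\eps2)|v|^\beta/\beta-o(|x|^q).
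\end{align*}
Take $\eta<\eps\delta^\beta/(4\beta)$. Then $W_2\ge W_1+1$ for $\delta\varpi\le|v|\le2\delta\varpi$. On the other hand, for $|v|\le K\nu$ we have $W_2=(c'+o(1))|x|^q\le W_1-1$.

Let $\omega$ be smooth and convex, with $\omega(t)=|t|$ for $|t|\ge1$. Define
\[
W=\tfrac12\big(W_1+W_2-\omega(W_1-W_2)\big)\ \text{ for }|v|\le2\delta\varpi,\qquad W=W_1\ \text{ for }|v|\ge\delta\varpi .
\]
The two formulas agree on their common domain. By the convexity of $\omega$ and of $\cH$,
\[
\cQ[W]\le\tfrac12(1-\omega')\,\cQ[W_1]+\tfrac12(1+\omega')\,\cQ[W_2],
\]
and the first coefficient vanishes where $|v|\le K\nu$. Hence any smooth extension of $W$ to the remaining compact set is admissible. The bounds above show that $|W-W_1|\le C\eps N$.
\end{proof}

\section{About the lower bound}\label{sec:lower}

By \eqref{eq:log}, the function $u=-\log G$ solves
\begin{equation}\label{eq:u}
\cH[u]-\Delta_vu+\dive b=0,\qquad\dive b=\wa v^{\beta-4}\big(d+(d+\beta-2)|v|^2\big).
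\end{equation}
Note that $\dive b\ge0$, unless $d=1$ and $\beta<1$.

\subsection{The critical and overdamped regimes}

\begin{lemma}\label{lem:path}
Let $\beta>1$ and $\eps>0$. There is $C$ such that, for all $\tau>0$ and $y\in H^2(0,\tau)$ with $y(0)=\dot y(0)=0$,
\[
u(y(\tau),\dot y(\tau))\le\frac{1+\eps}4\int_0^\tau|\ddot y+\nabla V(y)+b(\dot y)|^2\dd t+C\int_0^\tau\Lambda(y,\dot y)\dd t+C .
\]
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:path}}]
Let $B$ be a Brownian motion, and let
\[
\mathrm d\xi=-\eta\dd t,\qquad\mathrm d\eta=(\xi-\eta)\dd t+\sqrt2\dd B,\qquad\xi_0=\eta_0=0 .
\]
The standard Gaussian law is invariant for this system, so $(\xi_t,\eta_t)$ is a centred Gaussian vector with covariance at most $\mathrm{Id}$. Put $Z_t=(X_t,U_t)=(y,\dot y)(\tau-t)+(\xi_t,\eta_t)$. Then
\[
\mathrm dX=-U\dd t,\qquad\mathrm dU=(\nabla V(X)+b(U)-A_t)\dd t+\sqrt2\dd B,
\]
with $A_t=\ddot y(\tau-t)+\nabla V(X_t)+b(U_t)-\xi_t+\eta_t$. Let $A^0_t$ be the same expression with $\xi=\eta=0$. It satisfies $\mathbb E|A_t-A_t^0|^2\lesssim\Lambda(y,\dot y)(\tau-t)$. By It\^o's formula, \eqref{eq:u} and $\dive b\ge0$,
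\[
u(Z_0)\le u(Z_\tau)+\int_0^\tau\big(A_t\cdot\gv u-|\gv u|^2\big)\dd t-\sqrt2\int_0^\tau\gv u\cdot\mathrm dB .
\]
Fix $\lambda\in(0,1)$. Each of the following events has probability at least $\frac34$, the first by the exponential martingale inequality and the others by Markov's inequality:
\[
-\sqrt2\int_0^\tau\gv u\cdot\mathrm dB\le\lambda\int_0^\tau|\gv u|^2+\frac{\log4}\lambda,\qquad\int_0^\tau|A-A^0|^2\le C\int_0^\tau\Lambda,\qquad|Z_\tau|\le C .
\]
They therefore have a common point. At this point $u(Z_0)\le C_\lambda+\frac1{4(1-\lambda)}\int_0^\tau|A|^2$. Taking $\lambda$ small and using Young's inequality concludes the proof.
\end{proof}

\begin{prop}\label{prop:lowCO}
If $\beta\ge\beta_c$, then $u\le S+o(N)$.
\end{prop}

\begin{proof}[{\bf Proof of Proposition \ref{prop:lowCO}}]
By compactness, it suffices to consider points $z_n=D_R\bar z_n$, with $R=R_n\to\infty$ and $\bar z_n\to\bar z=(\bar x,\bar v)$, and to show that $\limsup u(z_n)/R\le S(\bar z)$. Set $X=R^{1/q}$ and $t_R=R^{(2-\beta)/\beta}$.

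\step{Regimes (C) and (O1)} Take a path $\bar y$ from $0$ to $\bar z$ with action at most $S(\bar z)+\eps$. Add to it a cubic polynomial tending to $0$, to obtain a path $\bar y_n$ ending at $\bar z_n$. Let $y(t)=X\bar y_n(t/t_R)$. In the rescaled time, $R^{-(\beta-1)/\beta}(\ddot y+\nabla V(y)+b(\dot y))$ converges in $\sfL^2$ to $\ddot{\bar y}+\iota F_0(\bar y)+b_0(\dot{\bar y})$. In (O1), the force disappears because of \eqref{eq:nu}. Also $\Lambda=o(R^{2(\beta-1)/\beta})$ along the path, and $t_RR^{2(\beta-1)/\beta}=R$. Lemma~\ref{lem:path} gives the claim.

\step{Regime (O2)} Let $\nu_R=X^{\frac{\alpha-1}{\beta-1}}$. In this regime
\[
\nu_R^\beta=o(R),\qquad R^{\frac{3-\beta}\beta}=o(X),\qquad\nu_R^2/X=o(\nu_R^{\beta-1}),\qquad X\nu_R^{2\beta-3}=R .
\]
We apply Lemma~\ref{lem:path} to a path made of two pieces, and we describe the second one first.

There is an $H^1$ curve $w$ from $0$ to $\bar v$ with $\frac14\int|\dot w+b_0(w)|^2\le|\bar v|^\beta/\beta+\eps$. To build it, leave $0$ linearly and then follow $\dot w=b_0(w)$. Correct it by a linear function tending to $0$, to obtain a curve $w_n$ ending at $\bar v_n$. The second piece has velocity $R^{1/\beta}w_n(t/t_R)$ and ends at $z_n$. Its displacement is $O(R^{(3-\beta)/\beta})$, so it starts at rest from a point $X\bar x_n'$ with $\bar x_n'\to\bar x$. Along it, $|\nabla V|^2+\Lambda=o(R^{2(\beta-1)/\beta})$. Its action is thus at most $R(|\bar v|^\beta/\beta+\eps+o(1))$, and $\int\Lambda=o(R)$.

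For the first piece, there is an $H^2$ path $\bar y$ from $0$ to $\bar x$, at rest at both ends, such that
\[
\frac14\int|F_0(\bar y)+b_0(\dot{\bar y})|^2\le c_*|\bar x|^q+\eps .
\]
Indeed, let $t_*$ be the minimiser in \eqref{eq:cstar}. Radial motion with speed $t_*|\bar y|^{(\alpha-1)/(\beta-1)}$ costs $qc_*|\bar y|^{q-1}$ per unit length. A small neighbourhood of $0$ can be crossed at unit speed, and the velocity can then be smoothed, both at a small cost. Correct $\bar y$ by a cubic polynomial to obtain $\bar y_n$ ending at rest at $\bar x_n'$, and take $y(t)=X\bar y_n(\nu_Rt/X)$. The acceleration is negligible with respect to $\nu_R^{\beta-1}$, and $\Lambda=o(\nu_R^{2\beta-2})$. The action is thus at most $R(c_*|\bar x|^q+\eps+o(1))$, and again $\int\Lambda=o(R)$.
\end{proof}

\subsection{The underdamped regime}
Here the number of oscillations is unbounded, and we replace paths by barriers. The first one is already sharp when $d=1$.

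\begin{prop}\label{prop:barrier}
If $\beta<\beta_c$ and $K>\max\sm/(\kappa p)$, then $u\le KE^p+o(N)$.
\end{prop}

\begin{proof}[{\bf Proof of Proposition \ref{prop:barrier}}]
\step{Step 1: Comparison} Let $h>0$ be smooth and decay faster than any power, with $\cL h>0$ outside a compact set. We claim that $G\gtrsim h$. After multiplying $h$ by a small constant, we have $h<G$ on this compact set. Kato's inequality gives $\cL(h-G)_+\ge\mathbf 1_{h>G}\,\cL h\ge0$ in the sense of distributions. Therefore
\[
\int_{\{h>G\}}\zeta(E/R)\,\cL h\le\int(h-G)_+\,\cL^*\big(\zeta(E/R)\big).
\]
The right-hand side tends to $0$ as $R\to\infty$, since $\cL^*(\zeta(E/R))$ is polynomially bounded and supported in $\{E\ge R\}$. So the open set $\{h>G\}$ is empty.

\step{Step 2: The barrier} We have $\overline\cH(\ell,K,0)>0$ for all $\ell$. Lemmas~\ref{lem:orbits} and~\ref{lem:expand} give $\Theta=KE^p+E^s\chi(\hat z)$ with $\cH[\Theta]-\Delta_v\Theta\ge cE^{\beta-1}$ at infinity. If $\dive b\ge0$, Step 1 applies to $h=e^{-\Theta}$, by \eqref{eq:log}.

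\step{Step 3: The case $d=1$, $\beta<1$} The term $\dive b=b'$ now has to be removed. Let $B_k=(\partial_v+b)^k1$, which satisfies $|B_k^{(j)}|\lesssim\wa v^{\beta-1-j}$ for $k\ge1$. For large $E$, set
\[
\omega=\frac{\zeta(2v^2/E)}{V'(x)},\qquad h_0=\sum_{k=0}^n(-\omega)^kB_k .
\]
On the support of $\omega$ we have $|x|\asymp E^{1/\alpha}$. Hence $\omega=O(E^{1/\alpha-1})$ and $h_0=1+o(1)$. Recall that $\cL h_0=-v\,\partial_xh_0+\partial_v(V'h_0+\partial_vh_0+bh_0)$.

Where $v^2<E/2$, we have $\omega=1/V'$ and the sum telescopes:
\[
V'h_0+\partial_vh_0+bh_0=V'+(-\omega)^nB_{n+1}.
\]
There $v\,\partial_xh_0=O(\wa v^\beta/E)$, so $\cL h_0=O(E^{p-1})$ once $n$ is large enough. Where $v^2\ge E/2$, we have $h_0-1=O(E^{1/\alpha+p-3/2})$. Each derivative in $v$ gains a factor $E^{-1/2}$, and each derivative in $x$ a factor $E^{-1/\alpha}$. Since $b'=O(E^{p-1})$ there, we get $\cL h_0=O(E^{p-1})$ again.

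Finally $\partial_vh_0=O(\wa v^{\beta-2})$ and $\partial_v\Theta=O(E^{p-1}|v|+E^{s-1/2})$, so their product is $o(E^{\beta-1})$. It follows that, at infinity,
\[
e^{\Theta}\cL(h_0e^{-\Theta})=h_0\big(\cH[\Theta]-\partial_v^2\Theta\big)+\cL h_0-2\,\partial_vh_0\,\partial_v\Theta\ge cE^{\beta-1}.
\]
Step 1 applies to $h=h_0e^{-\Theta}$, extended as a smooth positive function.
\end{proof}

For $d\ge2$ and $\ell_0\in[0,1]$, we define
\[
\psi^*(\ell_0)=\limsup_{E\to\infty,\ \ell\to\ell_0}\frac u{E^p},\qquad\psi_*(\ell_0)=\liminf_{E\to\infty,\ \ell\to\ell_0}\frac u{E^p}.
\]
These functions are respectively upper and lower semicontinuous. They are bounded above by Proposition~\ref{prop:barrier}. They are bounded below by $\delta_*$, by Proposition~\ref{prop:U} and Lemma~\ref{lem:upper}.

\begin{prop}\label{prop:visc}
The function $\psi^*$ is a subsolution on $(0,1)$. Moreover,
\[
\psi^*(0)\le\limsup_{\ell\downarrow0}\psi^*(\ell),\qquad\psi^*(1)\le\limsup_{\ell\uparrow1}\psi^*(\ell).
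\]
\end{prop}

\begin{proof}[{\bf Proof of Proposition \ref{prop:visc}}]
\step{Step 1: Localisation} Fix $\ell_0\in[0,1]$ and a compact neighbourhood $I$ of $\ell_0$ in $[0,1]$. Choose points with energies $R_n\to\infty$ along which $\ell\to\ell_0$ and $u/E^p\to\psi^*(\ell_0)$. Put $t=\log(E/R_n)$ and $\Omega_n=\{|t|\le1,\ \ell\in I\}$.

Let $\Theta_n$ be continuous functions such that $R_n^{-p}\Theta_n-\theta(t,\ell)\to0$ uniformly on $\Omega_n$, with $\theta$ continuous. Assume that $e^{pt}\psi^*(\ell)-\theta(t,\ell)$ has a strict maximum over $[-1,1]\times I$ at $(0,\ell_0)$. By the definition of $\psi^*$, the function $u-\Theta_n$ attains its maximum over $\Omega_n$ at a point $z_n$ with $(t,\ell)\to(0,\ell_0)$. This point is interior for large $n$. If $\Theta_n$ is smooth near it, then \eqref{eq:u} and $\dive b\ge0$ give
\begin{equation}\label{eq:max}
\cH[\Theta_n]-\Delta_v\Theta_n\le0\qquad\text{at }z_n .
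\end{equation}
Each test function below contains a term $E^pt^2$. It is annihilated by $\sfT$ and, as $t\to0$, it changes the left-hand side of \eqref{eq:max} by a negligible amount.

\step{Step 2: Interior points} Let $\varphi$ be smooth, and suppose that $\psi^*-\varphi$ has a strict local maximum, equal to $0$, at $\ell_0\in(0,1)$. We may take $\varphi$ constant near $0$. If $\overline\cH(\ell_0,\varphi,\varphi')>0$, Lemma~\ref{lem:orbits} gives $\chi$ with $h_\varphi+\sfT_0\chi>0$ on $\Sigma\cap\{\ell=\ell_0\}$. By Lemma~\ref{lem:expand}, $\Theta_n=E^p(\varphi(\ell)+t^2)+E^s\chi(\hat z)$ then contradicts \eqref{eq:max}.

Thus $\psi^*$ is a bounded viscosity subsolution of \eqref{eq:HJ} on $(0,1)$. Since $\sa>0$, the slopes of the test functions are locally bounded. As is standard \cite[Chapter II]{BCD}, $\psi^*$ is then locally Lipschitz and satisfies \eqref{eq:HJ} wherever it is differentiable.

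\step{Step 3: Radial orbits} Suppose that $\psi^*(0)>\limsup_{\ell\downarrow0}\psi^*$. Write $L=|x\wedge v|$, and let
\[
\Theta_n=E^p(\psi^*(0)+t^2)-kL+E^s\chi(\hat z),\qquad k=KE^{p-1/\kappa}.
\]
For any $K>0$, Step 1 applies with $\ell_0=0$ if $I$ is small enough. We have $L>0$ at $z_n$: otherwise $u-\Theta_n$ would have a convex corner along some line through $z_n$, which is impossible at a maximum. Now
\[
\sfT L=0,\qquad|\gv L|=|x|,\qquad\Delta_vL\ge0,\qquad b\cdot\gv L=\wa v^{\beta-2}L\ge0 .
\]
The terms in which $k$ is differentiated carry a factor $\ell\to0$. With \eqref{eq:corr}, we obtain at $z_n$
\[
\cH[\Theta_n]-\Delta_v\Theta_n\ge E^{\beta-1}\Big(\tfrac12K^2|\hat x|^2-C_0+\sfT_0\chi(\hat z)-o(1)\Big),
\]
where $C_0$ depends neither on $K$ nor on $\chi$. Choose $K$ with $\frac12K^2\av{|x|^2}_0>C_0$. By Lemma~\ref{lem:orbits}, we can choose $\chi$ so that the bracket is positive near $\Sigma\cap\{\ell=0\}$. This contradicts \eqref{eq:max}.

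\step{Step 4: Circular orbits} Let $U_L(r)=\frac{L^2}{2r^2}+\frac{\wa r^\alpha}\alpha$. Its unique minimum point $r_c(L)$ solves $r^4\wa r^{\alpha-2}=L^2$ and increases with $L$. The minimum value $E_c(L)$ satisfies $E_c'=L/r_c^2$, hence $E_c''\le r_c^{-2}$. Also $E_c\sim L^\kappa/\kappa$ as $L\to\infty$. With $r=|x|$ and $v_r=x\cdot v/r$, set
\[
J=E-E_c(L)=\tfrac12v_r^2+U_L(r)-U_L(r_c)\ge0 .
\]
Then $\sfT J=0$, and $J=E(1-\ell^\kappa+o(1))$ for $\ell\geq\frac12$. Using $\Delta_vL=(d-2)r^2/L$, we find
\[
|\gv J|^2=v_r^2+L^2\Big(\frac1r-\frac r{r_c^2}\Big)^2,\qquad\Delta_vJ\ge d-(d-1)\frac{r^2}{r_c^2}.
\]
When $E\to\infty$ and $\ell\to1$, we have $r/r_c\to1$ and $L^2/r_c^2\asymp|v|^2\asymp E$. Moreover $U_L''\lesssim E/r_c^2$ between $r$ and $r_c$. In this limit, therefore,
\begin{equation}\label{eq:J}
|\gv J|^2\ge cJ,\qquad\Delta_vJ\ge\tfrac12 .
\end{equation}

Suppose that $\psi^*(1)>\limsup_{\ell\uparrow1}\psi^*$, and let
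\[
\Theta_n=E^p(\psi^*(1)+t^2)-kg,\qquad k=KR_n^{p-1/2},\qquad g=\sqrt{J+64k^{-2}} .
\]
For any $K>0$ and $I$ small enough, Step 1 applies with $\ell_0=1$ and $\theta=e^{pt}(\psi^*(1)+t^2)-Ke^{t/2}\sqrt{1-\ell^\kappa}$. At $z_n$ we have $|b|^2\lesssim R_n^{\beta-1}$. Young's inequality, \eqref{eq:J} and $kg\ge8$ give
\begin{align*}
\cH[\Theta_n]-\Delta_v\Theta_n+C_0R_n^{\beta-1}&\ge\tfrac14k^2|\gv g|^2+k\Delta_vg=\frac{k^2|\gv J|^2}{16g^2}\Big(1-\frac4{kg}\Big)+\frac{k\Delta_vJ}{2g}\\
&\ge\frac{k^2}{32}\cdot\frac{cJ+64k^{-2}}{g^2}\ge c'K^2R_n^{\beta-1},
\end{align*}
where $C_0$ and $c'>0$ do not depend on $K$. For large $K$ this contradicts \eqref{eq:max}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:values} and of Corollary \ref{cor}}\label{sec:proofs}

\step{Proof of Theorem \ref{thm:main}}
Let first $\beta\ge\beta_c$. Propositions~\ref{prop:C} and~\ref{prop:O}, with Lemma~\ref{lem:upper}, give $u\ge S-o(N)$. Proposition~\ref{prop:lowCO} gives the converse, so $u=S+o(N)$. The bound $S\gtrsim N$ at infinity is clear in (O2), and follows from Lemma~\ref{lem:action} in (O1). In (C), it follows from Lemma~\ref{lem:upper} applied to $W_0$.

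Let now $\beta<\beta_c$. If $d=1$, Propositions~\ref{prop:U} and~\ref{prop:barrier} give $u\sim\delta_*E^p$. If $d\ge2$, let $\varphi$ be any subsolution. By Proposition~\ref{prop:U} and Lemma~\ref{lem:upper},
\[
\psi_*\ge\varphi\ \text{ on }(0,1),\qquad\psi_*(0)\ge\limsup_{\ell\downarrow0}\varphi,\qquad\psi_*(1)\ge\limsup_{\ell\uparrow1}\varphi .
\]
By Proposition~\ref{prop:visc} we may take $\varphi=\psi^*$, and we obtain $\psi_*\ge\psi^*$ on $[0,1]$. The two functions therefore coincide. Their common value $\psi$ is continuous, is a subsolution, and lies above every subsolution. By compactness of $[0,1]$, $u/E^p-\psi(\ell)\to0$. Since $\psi\ge\delta_*>0$, the proof is complete. \qed

\step{Proof of Theorem \ref{thm:values}}
Item (3) follows from Lemma~\ref{lem:action} and \eqref{eq:SO}. For $d=1$, item (1) is Lemma~\ref{lem:orbits}, so let $d\ge2$. We know that $\psi\ge\delta_*$. Passing to the limit in \eqref{eq:obstacle} gives $\psi\le\sm/(\kappa p)$ at both endpoints. By Lemma~\ref{lem:orbits}, $\psi=\delta_*$ at the endpoint where $\sm$ is minimal.

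Suppose that $\sm(\ell_0)>\min\sm$. Take a smooth $g\ge0$ with $g(\ell_0)>0$, constant near the endpoints, and with support contained in $\{\sm>\min\sm\}$. For $\varphi=\delta_*+\eps g$ we have $\overline\cH=-p\delta_*(\sm-\min\sm)+O(\eps)$ on the support of $g$. So $\varphi$ is a subsolution for small $\eps$, and $\psi(\ell_0)>\delta_*$. This proves (1).

For $\alpha=2$ we have $\kappa=1$, $\sa=1-\ell^2$, and $|v|^2=1+\sqrt{1-\ell^2}\cos2t$ along the orbits. Item (2) therefore says that $\psi=\varphi:=\sm/p$, which we already know at $\ell=0$. Differentiating under the integral gives $\sa\varphi'=\scc$, and $\scc=\ell\av{(|v|^{\beta-2}-1)(1-|v|^2)}_\ell\ge0$. Hence
\[
\overline\cH(\ell,\psi,\psi')=p^2\psi(\psi-\varphi)+\sa\,\psi'(\psi'-\varphi'),\qquad\varphi'\ge0 .
\]
The same identity shows that $\varphi$ is a subsolution, so $\psi\ge\varphi$. It then forces $\psi'(\psi'-\varphi')\le0$, hence $\psi'\le\varphi'$ a.e. Since $\psi(0)=\varphi(0)$, we get $\psi=\varphi$. \qed

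\step{Proof of Corollary \ref{cor}}
Items (1) and (3) follow by integrating $G=e^{-(1+o(1))S}$ and using Theorem~\ref{thm:values}. For the lower bound on $\rho_G$, it is enough to integrate over $|v|\le1$.

For (2), take $\theta<\theta_1<\theta_2<\theta_3<\theta'$. By Propositions~\ref{prop:U}, \ref{prop:C} and~\ref{prop:O} and the continuity of $\psi$, there is an admissible $W$ such that $m=e^{\theta_3W}$ satisfies $e^{\theta_2S}\lesssim m\lesssim e^{\theta'S}$. By convexity $\theta_3W$ is admissible, so $\cL^*m\le C$ and
\[
\|g(t)\|_{\sfL^1(e^{\theta_2S})}\lesssim(1+t)\|g(0)\|_{\sfL^1(e^{\theta'S})}.
\]
In every regime $q\ge\alpha\vartheta$, so $E^\vartheta\lesssim N$, and Theorem~\ref{thm:BZ} applies with a small $\delta$. H\"older's inequality then gives the stated decay for $\|g(t)\|_{\sfL^1(e^{\theta_1S})}$, with a smaller $\lambda$. Lemma~\ref{lem:local} turns it into the pointwise bound.

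For (4), the case $\beta=2$ is the Gibbs state, so let $\beta\ne2$. In regime (U) the claim is Theorem~\ref{thm:values}(1). In (O1) we have $q>\alpha\beta/2$, and in (O2)
\[
q-\frac{\alpha\beta}2=\frac{(2-\beta)(2-\alpha(3-\beta))}{2(\beta-1)}\ne0 .
\]
In both cases $S(x,0)$ is not comparable to $V^{\beta/2}$. In (C), the functions $R^{-1}u\circ D_R$ converge locally uniformly to $S$. By \eqref{eq:u} and the stability of viscosity solutions, $S$ solves $\sfT_0S+|\gv S|^2-b_0\cdot\gv S=0$ on $\{v\ne0\}$. If $S$ were equal to $\delta(\frac12|v|^2+\frac1\alpha|x|^\alpha)^p$, we would get $\delta p|v|^2=|v|^\beta$ on $\Sigma$. This forces $\beta=2$. \qed

\appendix
\section{Reminder on local boundedness}\label{app}

Let $Q_r=(-r^2,0]\times B_{r^3}\times B_r$. We use the following case of \cite[Proposition 12]{GM}. If $h\ge0$ is a weak subsolution of $\partial_th+v\cdot\gx h=\Delta_vh+B\cdot\gv h$ in $Q_1$, with $|B|\le1$, then $\|h\|_{\sfL^\infty(Q_{1/2})}\le C_d\|h\|_{\sfL^1(Q_1)}$.

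\begin{lemma}\label{lem:local}
There are $C$ and $k$ such that every solution of \eqref{eq:main} satisfies, for $t\ge1$,
\[
|f(t,z)|\le CN(z)^k\sup_{t-1\le t'\le t}\int_{B(z,1)}|f(t')| .
\]
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:local}}]
Let $r=(C_0N(z))^{-k_0}$. For $C_0$ and $k_0$ large, we have $r(2+|v|)\le1$, and also $r|\nabla V+b|\le1$ and $r^2|\dive b|\le1$ on $B(z,1)$. The function
\[
h(t',y,w)=e^{-t'}|f|\big(t+r^2t',\,x+r^3y+r^2t'v,\,v+rw\big)
\]
is then a subsolution in $Q_1$, with $B=r(\nabla V+b)$, and it only involves values of $f$ in $B(z,1)$. The estimate above gives the result, with a factor $r^{-4d}$.
\end{proof}

\end{document}
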